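\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rz}{\R_{\geq0}}
\newcommand{\OO}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ch}{\operatorname{char}}

\begin{document}

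\title[Nash blowup loops over hyperelliptic curves]{Nash blowup loops over hyperelliptic curves in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To each hyperelliptic curve $Y$, in any characteristic other than two, we attach a normal singular fivefold that is birational to $Y\times\PP^4$ and reappears after two normalized Nash blowups. For infinitely many curves it reappears after one. Thus periodic singularities occur in continuous families and with unbounded embedding dimension, already in dimension five. It follows that Hironaka's theorem on Nash blowups of surfaces fails in every dimension $d\geq5$: no sequence of Nash blowups and normalizations makes these varieties dominate a nonsingular variety, even Zariski locally. In characteristic zero their singularities never become rational.
\end{abstract}

\maketitle

\section*{Introduction}

Semple and Nash asked whether a variety can be desingularized by passing repeatedly to the closure of the graph of its Gauss map, with or without normalization \cite{Se,No,Sp}. For surfaces in characteristic zero the normalized procedure succeeds, and the proof has two halves. Hironaka showed that after finitely many steps the surface locally dominates a nonsingular surface, so that its singularities are sandwiched and in particular rational \cite{Hi}. Spivakovsky then resolved the sandwiched singularities \cite{Sp}.

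In dimension four and higher the procedure can fail. Castillo, Duarte, Leyton-\'Alvarez and Liendo found loops, that is, singular varieties that reappear as open subsets of their own iterated normalized Nash blowups \cite{CDLL1}. Further loops are given in \cite{CDLL3,LPR}, and a three-dimensional one for the procedure without normalization in \cite{CDLL2}.

All these examples are toric, and they leave the first half of the surface theory untouched. A normal affine toric variety has rational singularities and maps birationally to an affine space. Toric singularities can also be resolved combinatorially in every characteristic. So one may still ask whether Hironaka's theorem extends to higher dimension, or whether Nash blowups at least reduce every variety to one with rational singularities.

We answer both questions in the negative from dimension five on. The answer comes from a family of loops that are not toric.

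\begin{theoremx}[Theorem \ref{loop} and Proposition \ref{distinct}]\label{A}
Let $Y$ be a hyperelliptic curve of genus $g\geq2$ over an algebraically closed field of characteristic different from two. There is a normal singular affine fivefold $X$, birational to $Y\times\PP^4$, that is isomorphic to an open subset of its second normalized Nash blowup. If $Y$ is given by $s^2=Q(t)$ with $Q$ palindromic of degree $2g+2$, then one blowup suffices. The variety $X$ determines $Y$, and its embedding dimension tends to infinity with $g$.
\end{theoremx}

The rational map $X\dashrightarrow Y$ stays undefined at a point of the loop forever. This gives the second result.

\begin{theoremx}[Theorem \ref{hironaka}]\label{B}
Let $d\geq5$, and let $V$ be obtained from $X\times\A^{d-5}$ by any finite sequence of Nash blowups and normalizations. Then $V$ has a point $z$ such that no open neighborhood of $z$ admits a birational morphism to a nonsingular variety. In characteristic zero, $z$ is not a rational singularity: for every resolution $\mu\colon Z\to V$, the module $(R^1\mu_*\OO_Z)_z$ needs at least $g$ generators.
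\end{theoremx}

The construction uses the five-dimensional toric loop that Liendo, Palomino and Rodr\'iguez found in characteristic three \cite{LPR}. It is a loop in every characteristic other than two, and it preserves a nonconstant monomial $t$ up to inversion. We pull it back along a double cover $t\colon Y\to\PP^1$. Nash blowups do not commute with ramified covers. Each one creates poles at the ramification points and can raise their order by two, and normalization then extracts roots of the new functions. The key step is Lemma \ref{round}, which gives a bound on these poles that survives both operations. The bound would not survive for real exponents. It does because exponents are integers.

We do not settle the two questions in dimensions three and four, or in characteristic two.

\begin{convention}
The ground field $\K$ is algebraically closed and $\ch(\K)\neq2$. Varieties are irreducible. Inequalities between vectors are meant coordinatewise.
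\end{convention}

\section{Charts of the Nash blowup and a toric loop}

We begin by describing charts of the Nash blowup through partial derivatives.

\begin{definition}
Let $X\subseteq\A^N$ be a variety of dimension $n$. Its \emph{Nash blowup} is the closure in $X\times\Gr(n,N)$ of the set of pairs $(x,T_xX)$ with $x$ nonsingular. It is independent of the embedding and is defined for all varieties by gluing \cite{No}. The \emph{normalized Nash blowup} is its normalization.
\end{definition}

\begin{lemma}\label{chart}
Let $A$ be a finitely generated domain over $\K$. Suppose that $x_1,\ldots,x_n\in A$ form a separating transcendence basis of its fraction field, and put
$$A^{\partial}=A\big[\partial r/\partial x_i \mid r\in A,\ 1\leq i\leq n\big].$$
Then $\Spec A^\partial$ is an open subset of the Nash blowup of $\Spec A$.
\end{lemma}
\begin{proof}
Extend $x_1,\ldots,x_n$ to generators $x_1,\ldots,x_N$ of $A$. The subspaces of $\K^N$ that are graphs of linear maps on the first $n$ coordinates form an open affine space $\mathcal U\subseteq\Gr(n,N)$. In its coordinates the Gauss map is $(\partial x_j/\partial x_i)_{i\leq n<j}$. So the part of the Nash blowup over $\mathcal U$ has coordinate ring $A[\partial x_j/\partial x_i]$. By the Leibniz rule this is $A^\partial$.
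\end{proof}

For a semigroup ring and monomials $x_i$, a derivative of a monomial is nonzero exactly when the corresponding exponent is nonzero in $\K$. Lemma \ref{chart} then gives a chart of the blowup of the logarithmic Jacobian ideal \cite{GS,GT}, taken modulo $p$ in characteristic $p$ \cite[Theorem 1.9]{DJN}.

\begin{notation}\label{gamma}
Let $\B=\{a,b_1,b_2,c,d\}$ be the standard basis of $\Z^5$. We write $\gamma_v$ for the coordinate of $\gamma\in\Z^5$ at $v\in\B$, and $x^\gamma$ for the corresponding monomial. Put
$$e=c+d-a,\qquad f=2a+2b_1+b_2-2c-d,\qquad h_i=a+b_1+b_i-c\quad(i=1,2).$$
Let $\Gamma$ be the semigroup generated by $\B\cup\{e,f,h_1,h_2\}$, and let $C=\Rz\Gamma$. Let $U\colon\Z^5\to\Z^5$, $\gamma\mapsto\gamma'$, be the linear map given by
$$a'=c-a,\qquad b_i'=f-b_i,\qquad c'=f-d,\qquad d'=d-a.$$
We write $\partial_v=\partial/\partial x^v$ for $v\in\B$, and we form the rings $A^\partial$ with these five derivations.

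Let $\delta=b_2-b_1$ and $M=\Z^5/\Z\delta$. The class of $\gamma$ in $M$ is $\bar\gamma$. We identify $M$ with $\Z^4$ by the basis $\bar a,\bar b,\bar c,\bar d$, where $\bar b=\bar b_1=\bar b_2$. The image of $C$ in $M\otimes\R$ is denoted by $D$.
\end{notation}

The pair $(\Gamma,U)$ is the example of \cite{LPR}, whose nine generators are, in order, $a,b_1,f,b_2,c,d,e,h_1,h_2$. In suitable coordinates $D$ is the four-dimensional cone used in characteristic zero in \cite{CDLL1}. The next proposition is essentially contained in \cite{LPR}. We prove it because we need it in these coordinates and in other characteristics.

\begin{proposition}\label{toric}
With Notation \ref{gamma}, the following hold.
\begin{enumerate}
\item $\Gamma=C\cap\Z^5$, and $\Gamma$ maps onto $D\cap M$.
\item $U$ is an automorphism of $\Z^5$, $U\delta=-\delta$, and $\Gamma\subseteq U\Gamma$.
\item If $\gamma\in\Gamma$, $v\in\B$ and $\gamma_v\neq0$, then $\gamma-v\in U\Gamma$.
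\item $\K[\Gamma]^\partial=\K[U\Gamma]$.
\end{enumerate}
\end{proposition}
\begin{proof}
The generators satisfy
\begin{equation}\label{relations}
\begin{gathered}
a+e=c+d,\qquad c+h_i=a+b_1+b_i,\qquad e+h_i=b_1+b_i+d,\\
e+f=b_1+h_2,\qquad b_2+h_1=b_1+h_2,\\
b_i+d+f=h_i+h_2,\qquad c+d+f=a+b_1+h_2.
\end{gathered}
\end{equation}
Give $e,f,h_1,h_2$ the costs $1,4,2,1$, and give the elements of $\B$ cost $0$. In each relation the left side costs more than the right side. Write a point of $C$ as a nonnegative real combination of the generators with least cost. Its support cannot contain all the terms of a left side. Hence the support lies in one of the sets
\begin{gather*}
\{b_1,b_2,c,d,e\},\qquad\{a,d,f,h_1,h_2\},\\
\{a,b_1,b_2,c,z\},\quad\{a,b_1,b_2,h_2,z\},\quad\{a,b_1,h_1,h_2,z\},\qquad z\in\{d,f\}.
\end{gather*}
By \eqref{relations} each of these sets generates $\Z^5$, so it is a basis. Each contains two vectors with difference $\delta=b_2-b_1=h_2-h_1$, so its image is a basis of $M$. This proves (1).

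The equality $U\delta=-\delta$ is clear. Direct computation gives
\begin{equation}\label{primes}
\begin{gathered}
a'=e-d,\qquad b_i'=f-b_i,\qquad c'=f-d,\qquad d'=e-c,\qquad e'=f-c,\\
f'=a,\qquad h_1'=h_2-b_1,\qquad h_2'=h_2-b_2=h_1-b_1,
\end{gathered}
\end{equation}
and then
\begin{equation}\label{inverse}
a=f',\qquad b_1=a'+h_2',\qquad b_2=a'+h_1',\qquad c=a'+f',\qquad d=d'+f'.
\end{equation}
So $U$ is invertible over $\Z$ and $\B\subseteq U\Gamma$. By \eqref{primes}, the other four generators lie in $\B+U\Gamma$. This proves (2).

By (2), it is enough to check (3) when $\gamma$ is a generator. The nonzero differences that do not occur in \eqref{primes} are
$$e-a=a'+d',\quad f-a=a'+e',\quad h_i-c=b_{3-i}'+d',\quad h_i-a=a'+b_{3-i}'+d'.$$

Finally, $\partial_vx^\gamma=\gamma_vx^{\gamma-v}$, so (2) and (3) give $\K[\Gamma]^\partial\subseteq\K[U\Gamma]$. The nonzero coordinates of the generators are $\pm1$ and $\pm2$, which are nonzero in $\K$. Hence \eqref{primes} gives the opposite inclusion.
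\end{proof}

\section{Lattice points in translates of the cone}

This section contains the estimates that will control the poles at ramification points.

\begin{notation}\label{E}
Let $E$ be the automorphism of $M$ induced by $U^{-1}$. Its matrix is read from \eqref{inverse}. We also fix a vector $q\in D\cap M$:
$$E=\begin{pmatrix}2&2&3&2\\3&2&3&3\\-2&-1&-2&-2\\-1&0&-1&0\end{pmatrix},\qquad q=\bar a+\bar f+2\bar h_1=(5,7,-4,-1).$$
For $m=(m_1,m_2,m_3,m_4)$ define $\ell=(\ell_1,\ldots,\ell_6)$ by
$$\ell(m)=(m_2,\ m_1+m_3,\ m_1+m_4,\ m_1+2m_4,\ m_2+3m_4,\ 2m_2+3m_3).$$
In particular, $\ell(q)=(7,1,4,3,4,2)$.
\end{notation}

\begin{lemma}\label{facets}
$D=\{m\in\R^4\mid\ell(m)\geq0\}$.
\end{lemma}
\begin{proof}
The six forms are nonnegative on the unit vectors and on $\bar e=(-1,0,1,1)$, $\bar f=(2,3,-2,-1)$ and $\bar h_i=(1,2,-1,0)$. Conversely, let $\ell(m)\geq0$. If $m_4<0$, replace $m$ by
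$$m-|m_4|\bar f=(\ell_4(m),\ \ell_5(m),\ m_3-2m_4,\ 0).$$
The inequalities still hold, since $\ell_2$ and $\ell_6$ vanish on $\bar f$. So we may assume $m_4\geq0$. If $m_1<0$, then $m-|m_1|\bar e\geq0$. If $m_1\geq0$ and $m_3<0$, then $m-\frac12|m_3|(\bar d+\bar f)\geq0$. In the remaining case $m\geq0$. Thus $m\in D$.
\end{proof}

Consider the three linear forms
\begin{gather*}
\lambda_1=m_2+m_3=\tfrac13(\ell_1+\ell_6),\qquad \lambda_2=m_2+m_4=\tfrac13(2\ell_1+\ell_5),\\
\lambda_3=m_2+2m_4=\tfrac13(\ell_1+2\ell_5).
\end{gather*}
They take integer values on $M$, and
\begin{equation}\label{lE}
\ell\circ E=(3\ell_2+\lambda_2+\lambda_3,\ \ \lambda_1,\ \ \ell_2+\lambda_1+\lambda_3,\ \ \lambda_1+\lambda_3,\ \ \lambda_2+\lambda_3,\ \ \ell_1).
\end{equation}

\begin{lemma}\label{round}
Let $k\geq1$ be an integer, and let $m\in M\cap(\frac k3q+D)$. Then
$$E(m-\bar b)\in\tfrac{k+2}3q+D,\qquad E(m-\bar v)\in\tfrac k3q+D\quad\text{for }v\in\{a,c,d\}.$$
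\end{lemma}
\begin{proof}
We have $\ell(E\bar b)=(2,1,2,2,2,1)$. By Lemma \ref{facets}, the first assertion is equivalent to
\begin{equation}\label{goal}
3\ell(Em)\geq k\,(7,1,4,3,4,2)+(20,5,14,12,14,7).
\end{equation}
For $v\in\{a,c,d\}$ we have $3\ell(E\bar v)\leq(9,3,6,6,9,0)$. So \eqref{goal} implies the second assertion too.

For $k=1,2$ we round up twice. We first round the bound $\ell(m)\geq\frac k3\ell(q)$, and then the resulting bounds for the $\lambda_i(m)$. With \eqref{lE} this gives the following lower bounds.
$$\begin{array}{c|c|c|c}
k&(\ell_1,\ell_2,\ell_5,\ell_6)(m)&(\lambda_1,\lambda_2,\lambda_3)(m)&3\ell(Em)\\\hline
1&(3,1,2,1)&(2,3,3)&(27,6,18,15,18,9)\\
2&(5,1,3,2)&(3,5,4)&(36,9,24,21,27,15)
\end{array}$$
The right side of \eqref{goal} is $(27,6,18,15,18,9)$ for $k=1$ and $(34,7,22,18,22,11)$ for $k=2$. So \eqref{goal} holds in both cases.

For $k\geq3$, formula \eqref{lE} gives $3\ell(Em)\geq k\,\ell(Eq)=k\,(14,3,9,8,11,7)$. Now \eqref{goal} follows from $k\,(7,2,5,5,7,5)\geq(20,5,14,12,14,7)$.
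\end{proof}

From now on we identify $\Z^5$ with $M\times\Z$ by $\gamma\mapsto(\bar\gamma,\gamma_{b_2})$, so that $\delta=(0,1)$. For $m\in M$ put
$$J(m)=\{j\in\Z\mid(m,j)\in\Gamma\}.$$
By Proposition \ref{toric}(1), this set consists of consecutive integers.

\begin{lemma}\label{fibers}
Let $m\in M$.
\begin{enumerate}
\item If $m\in\frac13q+D$, then $|J(m)|\geq2$.
\item If $|J(m)|\geq4$, then $E(m-\bar b)\in\frac13q+D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Proposition \ref{toric}(1), $m$ is the class of a sum of generators of $\Gamma$. If the sum contains some $b_i$ or $h_i$, then changing that index gives a second element of $\Gamma$ over $m$. Suppose that it contains none. Then it contains $f$ because $\ell_1(m)>0$, it contains $d$ or $e$ because $\ell_5(m)>0$, and it contains $c$ or $e$ because $\ell_6(m)>0$. So it contains $e+f$ or $c+d+f$, and \eqref{relations} returns us to the previous case.

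(2) The forms $j$, $\ell_1(m)-j$, $\lambda_1(m)-j$ and $\lambda_3(m)-j$ on $M\times\Z$ are $\gamma_{b_2}$, $\gamma_{b_1}$, $\gamma_{b_1}+\gamma_c$ and $\gamma_{b_1}+2\gamma_d$. They are nonnegative on the generators of $\Gamma$. So $J(m)$ contains some $j\geq3$, and $\ell_1,\lambda_1,\lambda_3$ are at least $3$ at $m$. The same holds for $\lambda_2=\frac12(\ell_1+\lambda_3)$. By \eqref{lE},
$$\ell(E(m-\bar b))\geq(6,3,6,6,6,3)-(2,1,2,2,2,1)\geq\tfrac13\ell(q).$$
The claim follows from Lemma \ref{facets}.
\end{proof}

\section{Loops over hyperelliptic curves}

We now construct the varieties of Theorem \ref{A}.

\begin{notation}\label{curve}
Let $Y$ be a smooth projective hyperelliptic curve of genus $g\geq2$. Choose a double cover $t\colon Y\to\PP^1$ that is unramified over $0$ and $\infty$. Then $\K(Y)=\K(t,s)$ with $s^2=Q(t)$, where $Q$ is squarefree of degree $2g+2$ and $Q(0)\neq0$. Let $W$ be the divisor of zeros of $s$. It is the ramification divisor of $t$, and also of $1/t$.

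Let $L$ be the fraction field of the group ring $\K(Y)[M]=\bigoplus_m\K(Y)\chi^m$. We embed $\K[\Z^5]$ in $L$ by $x^{(m,j)}=t^j\chi^m$. Then $L$ is a separable quadratic extension of $\K(x^v\mid v\in\B)$, so the $\partial_v$ extend to $L$. For $\varphi\in\K(Y)$,
\begin{equation}\label{derivatives}
\begin{gathered}
\partial_{b_1}(\varphi\chi^m)=\Big(m_2\varphi-t\frac{d\varphi}{dt}\Big)\chi^{m-\bar b},\qquad
\partial_{b_2}(\varphi\chi^m)=\frac{d\varphi}{dt}\chi^{m-\bar b},\\
\partial_v(\varphi\chi^m)\in\K\,\varphi\chi^{m-\bar v}\quad\text{for }v\in\{a,c,d\}.
\end{gathered}
\end{equation}
\end{notation}

The following description of integral closures is standard for torus actions of complexity one; compare \cite{AH,La}.

\begin{lemma}\label{closure}
Let $A=\K[\varphi_1\chi^{u_1},\ldots,\varphi_n\chi^{u_n}]$ with $\varphi_i\in\K(Y)^*$ and $u_i\in M$. For a closed point $y\in Y$, let $C_y\subseteq\R^4\times\R$ be the cone generated by $(0,1)$ and the vectors $(u_i,\ord_y\varphi_i)$. The integral closure of $A$ in $L$ is spanned by the nonzero elements $\varphi\chi^m$ such that $(m,\ord_y\varphi)\in C_y$ for every $y$.
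\end{lemma}
\begin{proof}
An element integral over $A$ lies in the normal ring $\K(Y)[M]$. A linear form $\theta$ that is nonnegative on $C_y$ defines a valuation
$$\sum_m\varphi_m\chi^m\longmapsto\min_{\varphi_m\neq0}\theta(m,\ord_y\varphi_m).$$
It is nonnegative on $A$, hence on its integral closure. So every homogeneous component of an integral element satisfies the stated condition.

Conversely, let $\varphi\chi^m$ satisfy the condition, and let $\OO$ be a valuation ring of $L$ containing $A$. Since $Y$ is complete, $\OO\supseteq\OO_{Y,y}$ for some $y$. A positive multiple of $(m,\ord_y\varphi)$ is a sum of generators of $C_y$. Hence a power of $\varphi\chi^m$ is a monomial in the generators of $A$ times an element of $\OO_{Y,y}$. Thus $\varphi\chi^m\in\OO$.
\end{proof}

\begin{definition}\label{ring}
Choose $\gamma\in\Gamma$ with $\bar\gamma=q$, and $\eta\in\K(Y)$ with polar divisor $3W$. For instance, take $\gamma=a+f+2h_1$ and $\eta=s^{-3}$. Let $R(Y,t)$ be the integral closure of $\K[\Gamma][\eta x^\gamma]$ in $L$, and put $X(Y,t)=\Spec R(Y,t)$.
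\end{definition}

By finiteness of integral closure, $X(Y,t)$ is a normal affine variety with function field $L$. So it has dimension five and is birational to $Y\times\PP^4$.

\begin{proposition}\label{membership}
The ring $R(Y,t)$ is spanned by the nonzero elements $\varphi\chi^m$ with $m\in D\cap M$ that satisfy the following conditions.
\begin{enumerate}
\item If $t(y)=0$, then $(m,\ord_y\varphi)\in C+\Rz\delta$. If $t(y)=\infty$, then $(m,-\ord_y\varphi)\in C-\Rz\delta$.
\item If $\varphi$ has a pole of order $k\geq1$ at a point of $W$, then $m\in\frac k3q+D$.
\item $\varphi$ is regular at all other points of $Y$.
\end{enumerate}
In particular, $R(Y,t)$ does not depend on the choice of $\gamma$ and $\eta$.
\end{proposition}
\begin{proof}
We compute the cones of Lemma \ref{closure}. Outside $W$ the function $\eta$ is regular, so $\eta x^\gamma$ adds nothing to $C_y$. There $\ord_yt$ is $1$, $-1$ or $0$, which gives (1) and (3). At a point of $W$ the function $t$ is a unit, and $C_y$ is generated by $D\times\Rz$ and $(q,-3)$. Since $q\in D$, this gives (2).
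\end{proof}

Thus $R(Y,t)$ is graded by the lattice points of the strongly convex cone $D$, and its piece of degree $0$ is $\K$. The pieces of nonzero degree span a maximal ideal. We call the corresponding point the \emph{vertex} of $X(Y,t)$.

\begin{lemma}\label{nontoric}
If $\varphi\chi^m\in R(Y,t)\setminus\K[\Gamma]$, then $|J(m)|\geq2$ and $E(m-\bar b)\in\frac13q+D$.
\end{lemma}
\begin{proof}
If $m\in\frac13q+D$, apply Lemma \ref{fibers}(1) and Lemma \ref{round} with $k=1$. Otherwise $\varphi$ has no pole on $W$, so $\varphi=P_0(t)+sP_1(t)$ with Laurent polynomials $P_0,P_1$. The conditions of Proposition \ref{membership} are invariant under $s\mapsto-s$. Hence $P_0\chi^m$ and $sP_1\chi^m$ both lie in $R(Y,t)$.

By condition (1) and Proposition \ref{toric}(1), all exponents of $P_0$ lie in $J(m)$. So $P_0\chi^m\in\K[\Gamma]$, and therefore $P_1\neq0$. Let $j_0$ and $j_1$ be the smallest and largest exponents of $P_1$. The function $s$ is a unit over $0$ and has poles of order $g+1$ over $\infty$. So condition (1) shows that $J(m)$ contains all integers from $j_0$ to $j_1+g+1$. Thus $|J(m)|\geq g+2\geq4$, and Lemma \ref{fibers}(2) applies.
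\end{proof}

\begin{theorem}\label{loop}
Let $R=R(Y,t)$, and let $R'$ be the normalization of $R^\partial$. There is a $\K(Y)$-automorphism of $L$ that carries $R(Y,1/t)$ onto $R'$ and the monomial $x^\gamma$ of $R(Y,1/t)$ to $x^{U\gamma}$ for every $\gamma\in\Gamma$.

In particular, $X(Y,1/t)$ is isomorphic to an open subset of the normalized Nash blowup of $X(Y,t)$, and $X(Y,t)$ is isomorphic to an open subset of its own second normalized Nash blowup.
\end{theorem}
\begin{proof}
\emph{Step 1: a lower bound for $R'$.} The element $r_0=x^{a+b_1+h_1}/s$ equals $s^{-1}\chi^{(2,3,-1,0)}$, and
$$\ell(2,3,-1,0)=(3,1,2,2,3,3)\geq\tfrac13\ell(q).$$
Since $1/s$ has polar divisor $W$, Proposition \ref{membership} gives $r_0\in R$. Therefore $R^\partial$ contains
$$\xi=\partial_{b_2}r_0=-\frac{dQ/dt}{2s^3}\,x^{a+h_1}.$$
The function $s^{-3}\,dQ/dt$ has polar divisor $3W$. Moreover $a+h_1\in U\Gamma$ and $E(\bar a+\bar h_1)=E(2,2,-1,0)=q$.

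Let $R''$ be the integral closure of $\K[U\Gamma][\xi]$ in $L$. By Proposition \ref{toric}(4), $R''\subseteq R'$. The field $L$ is generated over $\K(Y)$ by $x^{a'},x^{b_1'},x^{c'},x^{d'}$, and $x^{b_2'}/x^{b_1'}=1/t$. Thus $R''$ is the ring of Definition \ref{ring} for the pair $(Y,1/t)$, written in the primed variables. It remains to show that $R'\subseteq R''$.

Lemma \ref{closure} describes $R''$ by the conditions of Proposition \ref{membership}, with $C,D,q$ replaced by $UC,E^{-1}D,E^{-1}q$. Call these conditions ($1'$), ($2'$) and ($3'$). We have $C\subseteq UC$ and $ED\subseteq D$. Also $Eq\in q+D$, because $\ell(Eq)=(14,3,9,8,11,7)$. Hence $R\subseteq R''$. Since $R''$ is normal, it suffices to prove that $\partial_vr\in R''$ for every $r=\varphi\chi^m\in R$ and every $v\in\B$.

For $r\in\K[\Gamma]$ this is Proposition \ref{toric}(4). So we assume that $r\notin\K[\Gamma]$ and that $\partial_vr=\psi\chi^{m-\bar v}$ is nonzero.

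\emph{Step 2: the points over $0$ and $\infty$.} Suppose $t(y)=0$, so that $t$ is a local parameter at $y$. Put $\gamma_j=(m,j)$ and $j_0=\min J(m)$. By Lemma \ref{nontoric}, both $\gamma_{j_0}$ and $\gamma_{j_0+1}$ lie in $\Gamma$. By condition (1), the expansions at $y$ have the form
$$r=\sum_{j\geq j_0}\alpha_jx^{\gamma_j},\qquad \partial_vr=\sum_{j\geq j_0}\alpha_j(\gamma_j)_v\,x^{\gamma_j-v},\qquad\alpha_j\in\K.$$
Let $j$ be the index of the first nonzero term of $\partial_vr$. The integer $(\gamma_j)_v$ is nonzero and depends affinely on $j$. So there is $i\in\{j_0,j_0+1\}$ with $i\leq j$ and $(\gamma_i)_v\neq0$. By Proposition \ref{toric}(3),
$$(m-\bar v,\ord_y\psi)=(\gamma_i-v)+(j-i)\delta\in UC+\Rz\delta.$$
For $t(y)=\infty$ the argument is the same, with the parameter $1/t$ and the two largest elements of $J(m)$. This proves ($1'$). It also shows that $m-\bar v\in E^{-1}D$.

\emph{Step 3: the remaining points.} Let $t(y)\neq0,\infty$. If $y\notin W$, then $\varphi$ is regular at $y$ and $dt$ does not vanish there. So $\psi$ is regular at $y$ by \eqref{derivatives}, which proves ($3'$).

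Let $y\in W$. Then $dt$ has a simple zero at $y$. If $\varphi$ is regular at $y$, then $\psi$ has at most a simple pole, and a pole can occur only for $v\in\{b_1,b_2\}$. Condition ($2'$) then follows from Lemma \ref{nontoric}. If $\varphi$ has a pole of order $k\geq1$, then $m\in\frac k3q+D$. By \eqref{derivatives}, the pole of $\psi$ has order at most $k+2$ for $v\in\{b_1,b_2\}$, and at most $k$ otherwise. Condition ($2'$) then follows from Lemma \ref{round}.

We conclude that $R'=R''$. The last assertions follow from Lemma \ref{chart}, applied first to $(Y,t)$ and then to $(Y,1/t)$.
\end{proof}

\begin{example}\label{palindromic}
Suppose that $Q$ is palindromic, that is, $t^{2g+2}Q(1/t)=Q(t)$. One may take $Q=t^{2g+2}+1$ whenever $\ch(\K)$ does not divide $g+1$. Then $(t,s)\mapsto(1/t,s/t^{g+1})$ is an automorphism of $Y$, so $X(Y,1/t)\cong X(Y,t)$. In this case $X(Y,t)$ is isomorphic to an open subset of its first normalized Nash blowup.
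\end{example}

The following proposition completes the proof of Theorem \ref{A}.

\begin{proposition}\label{distinct}
The vertex of $X(Y,t)$ is singular, and its local ring determines $Y$. Its embedding dimension $N$ satisfies $\binom{N+14}{14}\geq g+2$.
\end{proposition}
\begin{proof}
The form $u=\ell_1+\cdots+\ell_6$ is positive on $D\setminus\{0\}$. It defines a valuation
\begin{equation}\label{valuation}
\nu\Big(\sum_m\varphi_m\chi^m\Big)=\min\{u(m)\mid\varphi_m\neq0\}
\end{equation}
of $L$ that is trivial on $\K(Y)$ and is centered at the vertex. Hence the rational map $X(Y,t)\dashrightarrow Y$ is not defined at the vertex, since it would send this closed point to the generic point of $Y$. By a theorem of Weil, a rational map from a nonsingular variety to an abelian variety is a morphism \cite[Theorem 3.1]{Mi}. As $Y$ embeds in its Jacobian, the vertex is singular.

Every rational map from $\PP^4$ to a curve of positive genus is constant. So $\K(Y)$ is the largest subfield of $L$ that is the function field of such a curve. Thus $L$ determines $Y$.

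Grade $R(Y,t)$ by $u$. It is generated by $N$ homogeneous elements of positive degree, so its piece of degree $14$ has dimension at most $\binom{N+14}{14}$. By Proposition \ref{membership}, this piece contains the $g+2$ linearly independent elements $t^jx^{a+b_1+h_1}/s$ with $0\leq j\leq g+1$.
\end{proof}

\section{Hironaka's theorem in higher dimension}

Nash blowups and normalizations never remove the indeterminacy of the map to $Y$. We use this to prove Theorem \ref{B}.

\begin{theorem}\label{hironaka}
Let $d\geq5$, and let $V$ be obtained from $X(Y,t)\times\A^{d-5}$ by a finite sequence of Nash blowups and normalizations, in any order. Then $V$ has a closed point $z$ with the following properties.
\begin{enumerate}
\item The rational map $V\dashrightarrow Y$ is not defined at $z$.
\item No open neighborhood of $z$ admits a birational morphism to a nonsingular variety.
\item If $\ch(\K)=0$ and $\mu\colon Z\to V$ is a resolution of singularities, then $(R^1\mu_*\OO_Z)_z$ cannot be generated by fewer than $g$ elements.
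\end{enumerate}
\end{theorem}
\begin{proof}
We claim that some valuation of $\K(V)$ is trivial on $\K(Y)$ and has a closed point $z\in V$ as its center.

Suppose first that $d=5$. Let $A$ be a finitely generated algebra with fraction field $L$ such that $\K[\Gamma]\subseteq A\subseteq R(Y,t)$. The normalization of $A$ lies between the same two rings. By Proposition \ref{toric}(4) we also have
$$\K[U\Gamma]\subseteq A^\partial\subseteq R',$$
and Theorem \ref{loop} identifies the outer pair with $\K[\Gamma]\subseteq R(Y,1/t)$. We start with $A=R(Y,t)$ and use Lemma \ref{chart} inductively. This gives a birational morphism $X(Y,t^{\pm1})\to V$ that is compatible with the maps to $Y$. The valuation \eqref{valuation} is centered at the image of the vertex, which proves the claim for $d=5$.

Both operations commute with the product by $\A^{d-5}$. For $d>5$ we therefore extend the valuation by giving weight one to the new coordinates. This proves the claim in general.

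As in Proposition \ref{distinct}, the claim implies (1). If a neighborhood of $z$ had a birational morphism to a nonsingular variety, then the map from that variety to $Y$ would be a morphism by Weil's theorem. This contradicts (1), so (2) holds.

For (3), Weil's theorem gives a morphism $Z\to Y$. The closure of the center of the valuation on $Z$ is a complete subvariety of $\mu^{-1}(z)$ that dominates $Y$. So there is a smooth projective curve $\Theta$ with a morphism $\Theta\to\mu^{-1}(z)$ such that $\Theta\to Y$ is surjective. Pullback on cohomology factors as
$$H^1(Y,\OO_Y)\longrightarrow(R^1\mu_*\OO_Z)_z\otimes_{\OO_{V,z}}\K\longrightarrow H^1(\Theta,\OO_\Theta).$$
In characteristic zero the trace shows that this composition is injective. Hence the middle space has dimension at least $g$.
\end{proof}

\begin{remark}
Toroidal singularities, quotient singularities and log terminal singularities are rational in characteristic zero. So in that characteristic and in every dimension $d\geq5$, Nash blowups and normalizations do not reduce arbitrary singularities to any of these classes.
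\end{remark}

\end{document}
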